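\documentclass{amsart}

\usepackage[hmargin=3.5cm,top=3cm,bottom=3cm,includehead]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wy}{\langle y\rangle}
\DeclareMathOperator{\Div}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}

\title[An elementary existence proof for the VCk equation]
{An elementary existence proof for the Voltage-Conductance kinetic equation
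with arbitrary connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fonte Sanchez, Mischler and Salort on global
weak solutions of the Voltage-Conductance kinetic equation, for arbitrary connectivity
and initial data with finite entropy and second moment. The solution is a weak limit
of compositions of three explicit flows. The firing rate is controlled by a maximum
principle whose constant does not depend on the activity of the network. No fixed point
theorem, linear well-posedness theory or hypoelliptic compactness is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The VCk equation}
The Voltage-Conductance kinetic (VCk) equation describes a network of
integrate-and-fire neurons by the density $F(t,v,y)\ge0$ of their voltage $v$ and
conductance $y$. With $\OO:=(0,v_F)\times(0,\infty)$, it reads
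\begin{equation}\label{eq:VCk}
\partial_tF+\partial_v(JF)+\partial_y\bigl((b_F-y)F\bigr)-a_F\,\partial^2_{yy}F=0
\ \text{ in }(0,\infty)\times\OO,\qquad F(0)=F_0,
\end{equation}
where
\[
J:=y(v_E-v)-y_Lv,\qquad b_F:=y_*+\cc\,\NN_F,\qquad a_F:=a_*+\cc^2\NN_F .
\]
The parameters $v_E>v_F>0$, $y_L,y_*,a_*>0$ and the connectivity $\cc\ge0$ are fixed,
and all constants below may depend on them.

A neuron can reach the threshold $v_F$ only if $y>y_F:=y_Lv_F/(v_E-v_F)$. For such $y$
we put
\[
J_+(y):=J(v_F,y)=(v_E-v_F)(y-y_F),\qquad J_-(y):=J(0,y)=v_Ey .
\]
Let $\gamma F$ be the trace of $F$ on $\Sigma:=\{0,v_F\}\times(0,\infty)$, and let
$\gamma_+F$ and $\gamma_-F$ be its values at $v=v_F$ and at $v=0$ for $y>y_F$.
The firing rate is
\begin{equation}\label{eq:N}
\NN_F(t):=\int_{y_F}^\infty J_+\gamma_+F\,dy ,
\end{equation}
and the boundary conditions are
\begin{gather}
\gamma F=0\ \text{ for }y<y_F,\qquad J_-\gamma_-F=J_+\gamma_+F\ \text{ for }y>y_F,
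\label{eq:BCv}\\
b_FF-a_F\,\partial_yF=0\ \text{ at }y=0.\label{eq:BCy}
\end{gather}

Given $T>0$, we write $\UU:=(0,T)\times\OO$ and $\Gamma_+:=(0,T)\times(y_F,\infty)$.
The outer normal on $\Sigma$ is $\nu:=1$ at $v=v_F$ and $\nu:=-1$ at $v=0$. We also set
$\wy:=(1+y^2)^{1/2}$, $\log_+:=\max(\log,0)$ and
$\II(f):=\int_\OO|\partial_yf|^2/f$.

\subsection{Main result}
We give a new proof of \cite[Theorem~1.1]{FMS}, which we state with its natural bounds
written out.

\begin{theo}\label{theo:main}
Let $\cc\ge0$ and let $F_0$ be a probability density on $\OO$ such that
\[
C_0:=\int_\OO F_0\bigl(\wy^2+|\log F_0|\bigr)<\infty .
\]
Then \eqref{eq:VCk}--\eqref{eq:BCy} has a solution $0\le F\in C([0,\infty);L^1(\OO))$,
with unit mass at all times, such that for every $T>0$ and $k\in\{1,2\}$
\begin{gather}
\sup_{[0,T]}\int_\OO F\wy^k+\int_{\Gamma_+}J_+\gamma_+F\,\wy^{k-1}
\le C\Bigl(T,\int_\OO F_0\wy^k\Bigr),\label{eq:B1}\\
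\sup_{[0,T]}\int_\OO F|\log F|+\int_0^Ta_F\,\II(F)
+\int_{\Gamma_+}J_+\gamma_+F\,\log\frac{J_-}{J_+}\le C(T,C_0),\label{eq:B2}\\
\int_{\Gamma_+}\wy^{-1}J_+\gamma_+F\,\log_+(\gamma_+F)\le C(T,C_0).\label{eq:B3}
\end{gather}
\end{theo}

Solutions are defined in Section~\ref{sec:stab}. The three bounds are those of
\cite[Propositions~2.1--2.3]{FMS}, and the positive weight called $\chi_0$ there can be
taken equal to $\wy^{-1}$.

Moment and entropy estimates for this model were found by Perthame and Salort \cite{PS}.
Fonte Sanchez and Mischler \cite{FM} solved the linear problem in weighted $L^2$ spaces,
and the nonlinear one under a smallness condition. That condition was removed in
\cite{FMS}, which contains the only earlier proof of Theorem~\ref{theo:main} known to us.
There, a problem with truncated firing rate is solved by Schauder's theorem. This
requires the linear theory of \cite{FM} and the strong compactness of the outgoing
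traces, which is derived from hypoelliptic regularity, renormalization and a defect
measure argument. The truncation is then removed by a weak stability theorem.

Our proof has a single approximation and a single weak limit. It is organized as follows.

In Section~\ref{sec:linear}, we let the voltage transport, the conductance drift and the
diffusion act one after the other. Each is solved by a formula, boundary values included.
The formulas show that $\sup\,(v_E-v)f$ grows at most at an exponential rate which is
\emph{independent of the drift and diffusion coefficients}. Interpolating between this
fact and an $L^1$ bound gives an $L\log L$ bound on the outgoing trace, valid up to the
grazing point $y=y_F$.

In Section~\ref{sec:stab}, we let the time step go to zero, assuming only that the
coefficients converge weakly in $L^1(0,T)$. We use test functions with a Neumann
condition, so that no derivative of the solution appears in this limit.

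In Section~\ref{sec:proof}, we feed the flux produced by each voltage step into the next
drift and diffusion steps. The nonlinear scheme is then explicit, and one application of
Gronwall's lemma completes the proof.

Appendix~\ref{sec:trace} is not used in the construction. It checks that our trace also
satisfies the renormalized Green formula by which the trace is introduced in \cite{FMS}.

\subsection{Credits and AI disclosure}
No result of \cite{PS,FM,FMS} is used, but several of their ideas are. The multipliers
for the moments and the flux, and the use of the entropy, come from \cite{PS,FMS}.
A weight related to $v_E-v$ appears in the $L^p$ estimates of \cite[Lemma~2.1]{FM}, where
the growth rate depends on the supremum of the coefficients. Pairing a weakly convergent
firing rate with strongly convergent averages of the solution is done in \cite{FMS}.
The description of the linear model by trajectories is developed in \cite{DKXZ}.
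Splitting \cite{Tr} is a known way to construct solutions of kinetic Fokker-Planck
equations, see \cite{DuLu,BCD}. Replacing a fixed point by a delay is Tonelli's device for
ordinary differential equations, and our interpolation step is Marcinkiewicz's truncation
argument. Continuity in time is proved as in \cite{DL}, and the appendix follows the method
of \cite{Mi} and \cite[Section~3]{FMS}.

Apart from textbook analysis, we use de Bruijn's identity and Friedrichs' commutator lemma,
both stated where they are needed. This note was written by the AI system Claude.

\section{A split linear problem and a priori estimates}\label{sec:linear}

Fix $\delta>0$ and define, for $i=0,1,2$,
\[
E_i:=\bigcup_{j\ge0}\bigl[(3j+i)\delta,(3j+i+1)\delta\bigr),\qquad
\theta_i:=3\cdot\mathbf 1_{E_i}.
\]
We call a pair $0\le a,b\in L^1_{\rm loc}([0,\infty))$ \emph{$\delta$-admissible} if $b$
vanishes outside $E_1$ and $a$ vanishes outside $E_2$. For such a pair, only one mechanism
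acts at a time in the equation
\begin{equation}\label{eq:split}
\partial_tf+\theta_0\,\partial_v(Jf)+\partial_y\bigl((b-\theta_1y)f\bigr)
-a\,\partial^2_{yy}f=0 .
\end{equation}

Let $X$ be the cone of functions $f\ge0$ with $f\wy^2\in L^1(\OO)$. Let $\TT$ be the space
of functions $\psi\in C^2(\bar\OO)$ such that
\[
\partial_y\psi(v,0)=0,\qquad |\psi|+\wy|\nabla\psi|+|\partial^2_{yy}\psi|\le C_\psi\wy^2,
\]
and write $[\psi](y):=\psi(v_F,y)-\psi(0,y)$. We finally set
\[
\mu(v):=v_E-v,\qquad \kappa:=3\max\Bigl(1,\frac{y_Lv_E}{v_E-v_F}\Bigr),\qquad
\HH(f):=\int_\OO f\log(\mu f).
\]
On $X$, the entropy $\HH$ takes values in $(-\infty,\infty]$, because $\log\mu$ is bounded
and
\begin{equation}\label{eq:neg}
-s\log s\le ys+e^{-y}\qquad\text{for all }s,y\ge0 .
\end{equation}
In the next statement, $g$ stands for $\theta_0$ times the outgoing trace of $f$.

\begin{prop}\label{prop:flow}
Let $(a,b)$ be $\delta$-admissible. To each $f_0\in X$ one can associate a curve
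$f(t)\in X$ starting from $f_0$, with locally bounded second moment, and a function
$g(t,y)\ge0$, defined for $y>y_F$ and vanishing for $t\notin E_0$. The map
$f_0\mapsto(f,g)$ is additive, the values of $(f,g)$ up to time $t$ involve $(a,b)$ only up
to time $t$, and the following properties hold.

\smallskip\noindent
{\rm(i)} For $\psi\in\TT$, the function $t\mapsto\int_\OO f\psi$ is locally absolutely
continuous and
\begin{equation}\label{eq:weak}
\frac d{dt}\int_\OO f\psi=\int_\OO f\bigl(\theta_0J\partial_v\psi
+(b-\theta_1y)\partial_y\psi+a\,\partial^2_{yy}\psi\bigr)
-\int_{y_F}^\infty J_+g\,[\psi]\,dy .
\end{equation}
In particular, the mass is conserved.

\smallskip\noindent
{\rm(ii)} If $\mu f_0\le\lambda$ for a constant $\lambda$, then
$\mu f\le e^{\kappa t}\lambda$ and $\mu(v_F)\,g\le3e^{\kappa t}\lambda$.

\smallskip\noindent
{\rm(iii)} If $\HH(f_0)<\infty$, then
$\HH(f(t))+\int_0^ta\,\II(f)\le\HH(f_0)+\kappa t\int_\OO f_0$, where $a\,\II(f):=0$ when
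$a=0$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
The assertions propagate from one interval of length $\delta$ to the next. It thus suffices
to treat one interval of each kind, taking its left end as the origin of time.

\smallskip\noindent
{\it Step 1. The voltage transport, on $E_0$.}
We fix $y\ne y_F$ and drop it from the notation. Let $V_t(v)$ be the solution of
$\dot V=3J(V)$, $V_0=v$, which is sent back to $0$ each time it reaches $v_F$. We define
$f(t)$ as the density of the image of $f_0\,dv$ under $V_t$.

If $y<y_F$, there is no reset, and $V_t$ is an affine contraction of $(0,v_F)$ towards the
zero of $J$. Differentiating $\int f\psi\,dv=\int f_0\,\psi(V_t)\,dv$ gives
$\frac d{dt}\int f\psi\,dv=3\int fJ\partial_v\psi\,dv$.

If $y>y_F$, then $J>0$. In the variable $\sigma(v):=\int_0^vdv'/J(v')$, the map $V_t$ is
the rotation by $3t$ modulo $P:=\sigma(v_F)$. Let $q$ be the $P$-periodic function such
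that $q(\sigma(v))=(Jf_0)(v)$. Then $(Jf)(t,v)=q(\sigma(v)-3t)$, and we set
$g(t):=3f(t,v_F)=3q(-3t)/J_+$. Differentiating
\[
\int f\psi\,dv=\int_{-3t}^{P-3t}q(r)\,\psi\bigl(\sigma^{-1}(r+3t)\bigr)\,dr
\]
gives $\frac d{dt}\int f\psi\,dv=3\int fJ\partial_v\psi\,dv-J_+g\,[\psi]$.

The choice $\psi=v$ shows that $v_F\int_0^tJ_+g\le(v_F+3v_Eyt)\int f_0\,dv$. Since
$f_0\in X$ and $|[\psi]|\le C\wy$ for $\psi\in\TT$, we may integrate the above identities
in $y$. This proves (i).

In both cases $\partial_vV_t=J(V_t)/J(v)$, so that $Jf$ is constant along trajectories.
We factor
\[
Jf=p\cdot\mu f,\qquad p:=\frac J\mu=y-\frac{y_Lv}{v_E-v}.
\]
Between two resets, $\frac d{dt}p(V_t)=-(3y_Lv_E/\mu)\,p$, and $3y_Lv_E/\mu\le\kappa$.
At a reset, $p$ jumps \emph{up}, from $y-y_F>0$ to $y$. Hence
$|p(V_t(v))|\ge e^{-\kappa t}|p(v)|$, and therefore, whenever $J(v)\neq0$,
\begin{equation}\label{eq:key}
(\mu f)(t,V_t(v))\le e^{\kappa t}(\mu f_0)(v).
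\end{equation}
This also holds with $v_F$ in place of $V_t(v)$ at the instant when the trajectory arrives
at $v_F$. As $f(t)$ vanishes outside the range of $V_t$, we obtain (ii). We also obtain
(iii), because
\[
\int f\log(\mu f)\,dv=\int f_0(v)\log\bigl((\mu f)(t,V_t(v))\bigr)\,dv .
\]

\smallskip\noindent
{\it Step 2. The conductance drift, on $E_1$.}
The flow of $\dot Y=b-3Y$ is
\[
Y_t(y)=e^{-3t}y+\int_0^te^{-3(t-s)}b(s)\,ds ,
\]
and it maps $(0,\infty)$ into itself because $b\ge0$. Let $f(t)$ be the image of $f_0$, that
is $f(t,v,Y_t(y))=e^{3t}f_0(v,y)$, and $f=0$ outside the range of $Y_t$. Then (i) is the
chain rule, while (ii) and (iii) follow as in Step~1, since $3\le\kappa$.

\smallskip\noindent
{\it Step 3. The diffusion, on $E_2$.}
Extend $f_0$ as an even function of $y$, and let $u_\tau$ be its convolution in $y$ with
the centered Gaussian of variance $2\tau$. We define $f(t)$ as the restriction of
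$u_{\tau(t)}$ to $\OO$, with $\tau(t):=\int_0^ta$. Property (i) holds because the even
extension of $\psi\in\TT$ is $C^2$ in $y$. Property (ii) holds because $\mu$ does not depend
on $y$.

De Bruijn's identity \cite{Ba} states that the heat flow $u_\tau$ issued from a density on
$\R$ with finite second moment satisfies
\[
\frac d{d\tau}\int_\R u_\tau\log u_\tau\,dy
=-\int_\R\frac{|\partial_yu_\tau|^2}{u_\tau}\,dy\qquad\text{for }\tau>0 .
\]
We use it for a.e.\ $v$, between the times $\eps$ and $\tau(t)$. By Jensen's inequality,
the entropy of $u_\eps$ is at most that of $u_0$. Letting $\eps\to0$, integrating in $v$
and using $d\tau=a\,dt$, we get (iii).
\end{proof}

The next estimates see the coefficients only through their $L^1$ norm, and they do not
depend on $\delta$.

\begin{prop}\label{prop:bounds}
Assume that $\int_0^T(a+b)\le A$. For $f_0\in X$ and $k\in\{0,1,2\}$,
\begin{equation}\label{eq:E1}
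\sup_{[0,T]}\int_\OO f\wy^k+\int_{\Gamma_+}J_+g\,\wy^{k-1}\le C(T,A)\int_\OO f_0\wy^k .
\end{equation}
If $f_0=F_0$ is as in Theorem~\ref{theo:main}, then moreover
\begin{gather}
\sup_{[0,T]}\int_\OO f|\log f|+\int_0^Ta\,\II(f)\le C(T,A,C_0),\label{eq:E2}\\
\int_{\Gamma_+}\wy^{-1}J_+\,g\log_+g\le C(T,A,C_0).\label{eq:E3}
\end{gather}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
Let $M_k:=\int_\OO f\wy^k$. Taking $\psi=\wy^k$ in \eqref{eq:weak} gives
$M_k'\le C(a+b)M_k$, so that $M_k\le e^{CA}M_k(0)$ on $[0,T]$. Taking $\psi=v\wy^{k-1}$ and
using $|J|\le C\wy$ gives
\[
v_F\int_{\Gamma_+}J_+g\,\wy^{k-1}\le v_FM_k(0)+C\int_0^T(1+a+b)M_k .
\]
This proves \eqref{eq:E1}. Estimate \eqref{eq:E2} follows from
Proposition~\ref{prop:flow}(iii), \eqref{eq:neg} and \eqref{eq:E1}.

For $\lambda\ge1$, we split $F_0=\min(F_0,\lambda)+(F_0-\lambda)_+$, keeping the same
coefficients $(a,b)$. By Proposition~\ref{prop:flow}(ii), the contribution of the first
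part to $g$ is at most $\Lambda\lambda$, where $\Lambda:=3e^{\kappa T}v_E/(v_E-v_F)$. We
apply \eqref{eq:E1} with $k=0$ to the second part and find
\[
\int_{\Gamma_+}\wy^{-1}J_+\,(g-\Lambda\lambda)_+\le C(T,A)\int_\OO(F_0-\lambda)_+ .
\]
We integrate this inequality against $d\lambda/\lambda$. Since
\[
s\log_+s-s\le\int_1^\infty(s-\lambda)_+\frac{d\lambda}\lambda\le s\log_+s
\qquad\text{for }s\ge0,
\]
we obtain
$\int_{\Gamma_+}\wy^{-1}J_+\,g\,(\log_+g-\log\Lambda-1)\le C(T,A)\,C_0$.
Together with \eqref{eq:E1} for $k=0$, this is \eqref{eq:E3}.
\end{proof}

\section{Definition of solution and convergence of the splitting}\label{sec:stab}

\begin{definition}\label{def:sol}
Let $a,b\in L^1_{\rm loc}([0,\infty))$ with $a\ge a_*$. A function
$0\le F\in C([0,\infty);L^1(\OO))$ is a \emph{solution with coefficients $(a,b)$ and trace
$\gamma F\ge0$} if $a\,\partial_yF\in L^1(\UU)$ and $J\gamma F\in L^1((0,T)\times\Sigma)$
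for every $T$, if \eqref{eq:BCv} holds a.e., and if
\begin{multline}\label{eq:sol}
\int_0^\infty\!\!\int_\OO F\bigl(\partial_t\psi+J\partial_v\psi+(b-y)\partial_y\psi\bigr)
+\int_\OO F_0\,\psi(0,\cdot)\\
=\int_0^\infty\!\!\int_\OO a\,\partial_yF\,\partial_y\psi
+\int_0^\infty\!\!\int_\Sigma\gamma F\,\psi\,J\nu
\end{multline}
for all $\psi\in C^1_c([0,\infty)\times\bar\OO)$. It is a \emph{solution of
\eqref{eq:VCk}--\eqref{eq:BCy}} if in addition $(a,b)=(a_F,b_F)$, with $\NN_F$ given by
\eqref{eq:N}.
\end{definition}

This is the weak formulation of \cite[Definition~4.1]{FMS}. The test functions are free on
the whole boundary. Thus \eqref{eq:sol} expresses \eqref{eq:BCy}, and it is also the Green
formula which characterizes $\gamma F$ as the trace of $F$ (see also
Appendix~\ref{sec:trace}).

\begin{prop}\label{prop:limit}
Let $\delta_n\to0$, let $(a_n,b_n)$ be $\delta_n$-admissible, and let $(f_n,g_n)$ be the
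corresponding pair issued from $F_0$. Assume that, for every $T$,
\[
a_n\wto a\ge a_*\ \text{ and }\ b_n\wto b\ \text{ weakly in }L^1(0,T),\qquad
J_+g_n\wto J_+g\ \text{ weakly in }L^1(\Gamma_+).
\]
Then there is a solution $F$ with coefficients $(a,b)$ such that $\gamma_+F=g$. It has unit
mass, and $(F,g)$ satisfies \eqref{eq:E1}--\eqref{eq:E3} with
$A:=\sup_n\int_0^T(a_n+b_n)$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
{\it Step 1. Compactness.}
By \eqref{eq:E1}, \eqref{eq:E2} and the Dunford-Pettis theorem, the functions $f_n(t)$,
$t\le T$, lie in one weakly compact subset of $L^1(\OO)$. For $\psi\in C^2_c(\OO)$,
\eqref{eq:weak} gives
\[
\Bigl|\frac d{dt}\int_\OO f_n\psi\Bigr|\le C_\psi(1+a_n+b_n),
\]
and the right-hand side is uniformly integrable on $(0,T)$ because it converges weakly.
Ascoli's theorem and a diagonal extraction provide a subsequence and a weakly continuous
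curve $F$ such that $f_n(t)\wto F(t)$ weakly in $L^1(\OO)$ for every $t\ge0$. In particular,
$F(t)$ is a probability density and $F(0)=F_0$.

We claim that
\begin{equation}\label{eq:product}
h_n\wto h\ \text{ weakly in }L^1(0,T)\quad\Longrightarrow\quad
h_nf_n\wto hF\ \text{ weakly in }L^1(\UU).
\end{equation}
Indeed, for $\phi\in L^\infty(\UU)$, the functions $\Phi_n:=\int_\OO(f_n-F)\phi$ are
uniformly bounded and tend to $0$ a.e.\ on $(0,T)$. Hence $\int_0^Th_n\Phi_n\to0$, by
Egorov's theorem and the uniform integrability of $(h_n)$, and the claim follows. It applies
to $a_n$ and $b_n$, and to $\theta_0$ and $\theta_1$, which converge weakly to $1$.

\smallskip\noindent
{\it Step 2. The estimates.}
The bounds on the moments of $f_n$ and $g_n$, on $f_n\log_+f_n$ and on $g_n\log_+g_n$ pass
to the weak limit, since the integrands are convex and nonnegative. The negative part of
$F\log F$ is controlled by \eqref{eq:neg}. As for the Fisher information, let $C$ be the
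constant in \eqref{eq:E2}. An integration by parts and the Cauchy-Schwarz inequality give
\[
\Bigl|\int_\UU a_nf_n\,\partial_y\phi\Bigr|^2\le C\int_\UU a_nf_n\,\phi^2
\qquad\text{for all }\phi\in C^1_c(\UU).
\]
By \eqref{eq:product}, the same inequality holds for $aF$. The Riesz representation theorem
in $L^2(\UU;aF)$ then yields $\partial_y(aF)=aF\xi$ with $\int_\UU aF\xi^2\le C$. Since
$a>0$ depends only on $t$, this means that $\partial_yF=F\xi$. Thus
$\int_0^Ta\,\II(F)\le C$, and $a\,\partial_yF\in L^1(\UU)$ by the Cauchy-Schwarz inequality.

\smallskip\noindent
{\it Step 3. The equation.}
Define $\gamma F$ by $\gamma_+F:=g$ and \eqref{eq:BCv}, so that
$\int_\Sigma\gamma F\,\psi J\nu=\int_{y_F}^\infty J_+g\,[\psi]$. Let
$\psi=\zeta(t)\phi(v,y)$ with $\zeta\in C^1_c([0,\infty))$ and $\phi\in C^2_c(\bar\OO)$.

Assume first that $\partial_y\phi(v,0)=0$. We write \eqref{eq:weak} for $f_n$ and $\phi$,
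integrate against $\zeta$, and pass to the limit by \eqref{eq:product}. The result is
\eqref{eq:sol}, with the diffusion term in the form $-\iint aF\,\partial^2_{yy}\psi$. By
Step~2, this term equals $\iint a\,\partial_yF\,\partial_y\psi$.

For a general $\phi$, we apply this to $\phi(v,\sqrt{y^2+\eps^2})$. These functions and
their gradients converge boundedly on $\OO$ to $\phi$ and $\nabla\phi$, so \eqref{eq:sol}
is preserved as $\eps\to0$. Finally, finite sums of products $\zeta\phi$ are dense in
$C^1_c([0,\infty)\times\bar\OO)$.

\smallskip\noindent
{\it Step 4. Continuity in time.}
Let $B:=(J,b-y)$ and $\LL u:=\partial_tu+\Div(Bu)-a\,\partial^2_{yy}u$. Let
$\rho_\eps:=\eps^{-2}\rho(\cdot/\eps)$, where $0\le\rho\in C^\infty_c(\R^2)$ has unit mass.
Friedrichs' commutator lemma \cite[Lemma~II.1]{DL} states that, for
$B\in L^1(0,T;W^{1,\infty}_{\rm loc}(\R^2))$ and $u\in L^\infty(0,T;L^1(\R^2))$,
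\begin{equation}\label{eq:comm}
\Div\bigl(B\,(u*\rho_\eps)\bigr)-\Div(Bu)*\rho_\eps\to0
\quad\text{in }L^1(0,T;L^1_{\rm loc}(\R^2)).
\end{equation}
The other terms of $\LL$ commute with the convolution in $(v,y)$.

For $\chi\in C^\infty_c(\OO)$, Steps~2 and~3 give
\[
\LL(\chi F)=FB\cdot\nabla\chi-2a\,\partial_yF\,\partial_y\chi-aF\,\partial^2_{yy}\chi
\in L^1((0,T)\times\R^2).
\]
The functions $G_\eps:=(\chi F)*\rho_\eps$ are smooth in $(v,y)$, supported in a fixed
compact set, and absolutely continuous in time. By \eqref{eq:comm}, $\LL G_\eps$ converges
in $L^1((0,T)\times\R^2)$. Multiplying $\LL(G_\eps-G_{\eps'})$ by the sign of
$G_\eps-G_{\eps'}$ and integrating, we get
\[
\sup_{[0,T]}\|G_\eps-G_{\eps'}\|_{L^1}\le\|(G_\eps-G_{\eps'})(0)\|_{L^1}
+\int_0^T\|\LL G_\eps-\LL G_{\eps'}\|_{L^1}\to0
\]
as $\eps,\eps'\to0$. Hence $\chi F\in C([0,T];L^1(\OO))$. When $\chi\uparrow1$, the moment
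and entropy bounds show that $\chi F(t)\to F(t)$ in $L^1(\OO)$, uniformly on $[0,T]$.
Therefore $F\in C([0,T];L^1(\OO))$.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

\subsection{A delayed problem}
For $\delta>0$, we couple the pair $(f,g)$ issued from $F_0$ to its coefficients by
\begin{equation}\label{eq:scheme}
N:=\int_{y_F}^\infty J_+g\,dy,\qquad
b:=y_*\theta_1+\cc\,N(\cdot-\delta),\qquad
a:=a_*\theta_2+\cc^2N(\cdot-2\delta),
\end{equation}
with $N:=0$ for negative times. This is a definition by induction. Once $f(3j\delta)\in X$
is known, the voltage step, which does not involve $(a,b)$, produces an integrable function
$N\ge0$ on $[3j\delta,(3j+1)\delta)$. This function determines $b$ and $a$ on the next two
intervals, and hence $f(3(j+1)\delta)\in X$. Since $N$ vanishes outside $E_0$, the pair
$(a,b)$ is $\delta$-admissible.

\subsection{A uniform bound on the coefficients}
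Let $M_1:=\int_\OO f\wy$. We use \eqref{eq:weak} with $\psi=v$, recalling that $J\le v_Ey$,
and with $\psi=\wy$, whose first two derivatives lie in $[0,1]$. As the mass is one, we find
\[
v_F\int_0^tN\le v_F+3v_E\int_0^tM_1,\qquad M_1(t)\le M_1(0)+\int_0^t(a+b).
\]
On the other hand, \eqref{eq:scheme} gives
\[
\int_0^t(a+b)\le3(a_*+y_*)\,t+(\cc+\cc^2)\int_0^tN .
\]
These three inequalities and Gronwall's lemma show that $\int_0^T(a+b)\le A$, where $A$
depends only on $T$ and on an upper bound for $M_1(0)$. No smallness of $\cc$ is needed.
Proposition~\ref{prop:bounds} therefore applies uniformly in $\delta$.

\subsection{Passing to the limit}
Take $\delta=1/n$ and index the above objects by $n$. By \eqref{eq:E3}, the sequence $(g_n)$
is uniformly integrable for the finite measure $J_+\,dy\,dt$ on $(0,T)\times(y_F,R)$, for
each $R$. By \eqref{eq:E1} with $k=2$, the integral of $J_+g_n$ over $\{y>R\}$ is at most
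$C/R$. The Dunford-Pettis theorem and a diagonal extraction give $g\ge0$ such that, for
every $T$,
\[
J_+g_n\wto J_+g\ \text{ in }L^1(\Gamma_+),\qquad\text{hence}\qquad
N_n\wto\bar N:=\int_{y_F}^\infty J_+g\,dy\ \text{ in }L^1(0,T).
\]
The translates $N_n(\cdot-1/n)$ and $N_n(\cdot-2/n)$ are uniformly integrable, and they have
the same limit as $N_n$ against functions of $C_c(0,T)$. They thus converge weakly to
$\bar N$ too, so that
\[
a_n\wto a_*+\cc^2\bar N,\qquad b_n\wto y_*+\cc\,\bar N\qquad\text{weakly in }L^1(0,T).
\]
Proposition~\ref{prop:limit} provides a solution $F$ of unit mass with these coefficients
and with $\gamma_+F=g$. Then $\bar N=\NN_F$, so $F$ solves
\eqref{eq:VCk}--\eqref{eq:BCy}.

The same proposition gives \eqref{eq:B1}--\eqref{eq:B3}, except for the last term in
\eqref{eq:B2}. For $y\ge2y_F$, the ratio $J_-/J_+\ge1$ is bounded and \eqref{eq:B1} applies.
For $y_F<y<2y_F$, the inequality $s\log r\le s\log_+s+r$ gives
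\[
J_+\,g\log\frac{J_-}{J_+}\le J_+\,g\log_+g+J_- ,
\]
and \eqref{eq:B3} applies. This completes the proof of Theorem~\ref{theo:main}. \qed

\appendix
\section{About the notion of trace}\label{sec:trace}

In \cite{FMS}, the trace is introduced through Green formulas for the functions $\beta(F)$.
The choice $\beta(s)=s$ is allowed there, so that trace can only be ours. For completeness,
we verify these formulas directly. With $B$ and $\LL$ as in the proof of
Proposition~\ref{prop:limit}, let
\[
\LL'\psi:=\partial_t\psi+B\cdot\nabla\psi+a\,\partial^2_{yy}\psi,\qquad
S_\beta(u):=\bigl(\beta(u)-u\beta'(u)\bigr)\Div B-a\,\beta''(u)|\partial_yu|^2 ,
\]
so that $\LL\beta(u)=\beta'(u)\LL u+S_\beta(u)$ for regular $u$.

\begin{prop}\label{prop:trace}
Let $F$ be the solution constructed above. If $\beta\in C^2([0,\infty))$ is such that
$(1+s)\beta''$ is bounded, and if $\psi\in C^2_c([0,T]\times[0,v_F]\times(0,\infty))$, then
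\begin{equation}\label{eq:renorm}
\Bigl[\int_\OO\beta(F)\psi\Bigr]_0^T+\int_0^T\!\!\int_\Sigma\beta(\gamma F)\,\psi J\nu
=\int_\UU\bigl(\beta(F)\,\LL'\psi+S_\beta(F)\,\psi\bigr).
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
For $\beta(s)=s$, this follows from \eqref{eq:sol} and the continuity in time. By a
partition of unity, we may work on compact subsets $Q$ of
$[0,T]\times[0,v_F)\times(0,\infty)$; the side $v=v_F$ is treated in the same way with a
reflected mollifier. We extend $F$ by zero, choose $\rho$ supported in $\{v<0\}$, and set
$F_\eps:=F*\rho_\eps$.

On $Q$, for small $\eps$, the function $F_\eps$ involves only values of $F$ inside $\OO$.
Hence $F_\eps\to F$, $\partial_yF_\eps\to\partial_yF$ and, by \eqref{eq:comm},
$\LL F_\eps\to0$ in $L^1(Q)$. The Cauchy-Schwarz inequality gives
\[
a\,|\partial_yF_\eps|^2/F_\eps\le\bigl(a\,|\partial_yF|^2/F\bigr)*\rho_\eps ,
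\]
and the right-hand side converges in $L^1$. Let $\BB$ be the class of $\beta\in C^2$ such
that $\beta$, $(1+s)\beta'$ and $(1+s)\beta''$ are bounded. For $\beta\in\BB$, Vitali's
theorem yields
\begin{equation}\label{eq:vitali}
\LL\beta(F_\eps)\to S_\beta(F)\ \text{ in }L^1(Q),\qquad
\sqrt a\,\partial_y\beta(F_\eps)\to\sqrt a\,\partial_y\beta(F)\ \text{ in }L^2(Q).
\end{equation}
Consequently, the bounded function $D:=\arctan F_\eps-\arctan F_{\eps'}$ satisfies
\[
\LL(D^2)=2D\,\LL D-D^2\Div B-2a\,|\partial_yD|^2\to0\quad\text{in }L^1(Q)
\]
as $\eps,\eps'\to0$, and $D(t)\to0$ in $L^1(\OO)$ for every $t$. The classical Green formula
for $D^2$, with a test function $J\chi$, $\chi\ge0$, gives
$\int_0^T\!\int_\Sigma D^2J^2\chi\to0$. Along a subsequence, the boundary values of $F_\eps$
thus converge a.e.\ to some function $\tilde\gamma$ with values in $[0,\infty]$.

Let $\beta_R(s):=R\arctan(s/R)$. By \eqref{eq:vitali} and the Green formula for
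$\beta_R(F_\eps)$, identity \eqref{eq:renorm} holds for $\beta_R$, with $\tilde\gamma$ in
place of $\gamma F$. As $R\to\infty$, we have $\beta_R(s)\uparrow s$, and
$S_{\beta_R}(F)\to0$ in $L^1(Q)$ by dominated convergence. Taking $\psi=J\chi$ with
$\chi\ge0$ arbitrary, and comparing with the case $\beta(s)=s$, we find
$\tilde\gamma=\gamma F$ a.e.

The same passage to the limit in $\eps$ now gives \eqref{eq:renorm} for all $\beta\in\BB$.
By linearity, it holds whenever $\beta''$ has compact support. For a general $\beta$, we cut
off $\beta''$ at infinity, keeping $\beta(0)$ and $\beta'(0)$. The approximations satisfy
$|\beta|+s|\beta'|\le C(1+s\log_+s)$ and $s|\beta''|\le C$ uniformly. Dominated convergence
applies, thanks to \eqref{eq:B2}, \eqref{eq:B3}, \eqref{eq:BCv} and
$\gamma_-F\le\gamma_+F$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Ba}
A.~R. Barron.
Entropy and the central limit theorem.
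{\em Ann. Probab.}, 14:336--342, 1986.

\bibitem{BCD}
G.~Brigati, G.~Carlier, and J.~Dolbeault.
The fundamental solution of a nonlinear kinetic Fokker-Planck equation.
arXiv:2603.26650, 2026.

\bibitem{DL}
R.~J. DiPerna and P.-L. Lions.
Ordinary differential equations, transport theory and Sobolev spaces.
{\em Invent. Math.}, 98:511--547, 1989.

\bibitem{DKXZ}
X.~Dou, F.~Kong, W.~Xu, and Z.~Zhou.
A voltage-conductance kinetic system from neuroscience: probabilistic reformulation and
exponential ergodicity.
arXiv:2305.03992, 2023.

\bibitem{DuLu}
M.~H. Duong and Y.~Lu.
An operator splitting scheme for the fractional kinetic Fokker-Planck equation.
arXiv:1806.06127, 2018.

\bibitem{FM}
C.~Fonte Sanchez and S.~Mischler.
On the Voltage-Conductance kinetic equation.
arXiv:2408.02471, 2024.

\bibitem{FMS}
C.~Fonte Sanchez, S.~Mischler, and D.~Salort.
Existence of solutions to the Voltage-Conductance kinetic equation in a general
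conductivity regime.
arXiv:2607.22112, 2026.

\bibitem{Mi}
S.~Mischler.
Kinetic equations with Maxwell boundary conditions.
{\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 43:719--760, 2010.

\bibitem{PS}
B.~Perthame and D.~Salort.
On a voltage-conductance kinetic system for integrate \& fire neural networks.
{\em Kinet. Relat. Models}, 6:841--864, 2013.

\bibitem{Tr}
H.~F. Trotter.
On the product of semi-groups of operators.
{\em Proc. Amer. Math. Soc.}, 10:545--551, 1959.

\end{thebibliography}

\end{document}
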